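\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,ytableau}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cskew}{/\!\!/}
\newcommand{\jdt}{\mathrm{jdt}}
\newcommand{\set}{\mathrm{set}}
\newcommand{\des}{\mathrm{Des}}
\newcommand{\ncs}{\mathbf{s}}
\newcommand{\nch}{\mathbf{h}}
\newcommand{\rib}{\mathbf{r}}
\newcommand{\down}{\mathfrak{d}}
\newcommand{\NSym}{\mathbf{NSym}}

\begin{document}
\title[Short proofs for backward slides and the right Pieri rule]{Short proofs of
the backward slide theorem for composition tableaux and the right Pieri rule}
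\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Tewari: his backward slides on
semistandard reverse composition tableaux correspond to classical jeu de taquin
slides under Mason's map, and the induced operators on compositions give the
right Pieri rule for noncommutative Schur functions. The first proof identifies
the entry that leaves a column as the least integer missed by a family of
intervals. The second uses the product of two ribbon functions in place of the
noncommutative Littlewood-Richardson rule, which becomes a corollary.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This article concerns jeu de taquin on composition tableaux and its use in
multiplying noncommutative symmetric functions. The classical sliding procedure
goes back to Sch\"utzenberger \cite{Sch}, and it underlies one of the standard
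proofs of the Littlewood-Richardson rule \cite{Ful,Sta}. Composition tableaux
were introduced by Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW}. Their
generating functions are the quasisymmetric Schur functions, and Mason's map
$\rho$ \cite{Mas} turns them into ordinary reverse tableaux by sorting each
column. Bessenrodt, Luoto and van Willigenburg \cite{BLvW} studied the dual basis
of noncommutative Schur functions $\ncs_\alpha$ and proved a
Littlewood-Richardson rule for it. Bechard \cite{Bec} described forward slides
directly on composition tableaux.

Tewari \cite{Tew} defined backward slides $\mu_i$ on composition tableaux and
obtained two main results. The first says that $\rho$ carries $\mu_i$ to the
classical backward slide. The second is the right Pieri rule, which expands
$\ncs_\alpha\cdot\ncs_{(n)}$ and $\ncs_\alpha\cdot\ncs_{(1^n)}$. This rule has
since led to skew Pieri rules \cite{TvW} and to dual graded graphs \cite{vW}. The
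only proofs of the two results that we know of are the original ones. For the
first, twelve lemmas locate the entry that changes column, construct a sequence
of rows in two opposite directions, match the two sequences, and check the
tableau conditions. The second relies on Robinson-Schensted insertion, on
evacuation, and on the Littlewood-Richardson rule of \cite{BLvW}, whose proof
fills Section 4 of that paper.

Two observations shorten this considerably. First, in a pair of adjacent columns
each row spans an interval of integers. In Tewari's algorithm and in the
classical slide alike, the entry that leaves the left column is the least
nonnegative integer outside all of these intervals, and this number does not
change when the columns are sorted. Second, a formula for right multiplication
may be tested on any basis. On the ribbon basis, the Pieri rule amounts to
concatenating two words. For the two main theorems we assume only the background
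facts recalled in Sections \ref{sec:ssrt} and \ref{sec:nsym}: the basic
properties of a single classical slide, the bijectivity of $\rho$, the definition
of the basis $\ncs_\alpha$, and the product formula for ribbons.

Several ingredients come from earlier work. The algorithms are Tewari's, and so
are the ideas of treating one column at a time and of filling vacant boxes with
large entries. That the entry crossing between two columns is determined by the
contents of those columns is familiar from the description of slides by crystal
operators \cite{vL,GL}, and a related matching of columns occurs in \cite{Bec}.
Lemma \ref{lem:descents} is classical, although we include a proof. Letting
noncommutative symmetric functions act through operators on a poset is the
viewpoint of \cite{BMSvW}.

The article is arranged as follows. After the background sections, we state the
main results in Section \ref{sec:results}. Section \ref{sec:proof} proves the
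theorem on slides, and Section \ref{sec:skew} extends it to skew shapes. In
Section \ref{sec:pieri} we prove a rule for multiplying by any ribbon function,
of which the right Pieri rule is a special case, and then deduce the
noncommutative Littlewood-Richardson rule. Numbered references to \cite{Tew}
follow its arXiv version.

\section{Background on reverse tableaux}\label{sec:ssrt}
\subsection{Semistandard reverse tableaux}
Partitions are drawn in French notation, so the box $(r,k)$ lies in row $r$ from
the bottom and column $k$ from the left. An \emph{addable node} of a partition is
a box whose addition gives another partition. A \emph{semistandard reverse
tableau} (SSRT) of shape $\lambda/\nu$ is a filling by positive integers that
decreases weakly along rows and strictly up columns. Its shape is \emph{straight}
if $\nu=\varnothing$. It is \emph{standard} (an SRT) if its entries are
$1,\ldots,n$, each used once.

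\subsection{Jeu de taquin slides}
Let $T$ be an SSRT of shape $\lambda/\nu$, and suppose that $\lambda$ has an
addable node in column $i$. Put a hole at that node. Of the entries directly below
the hole and directly to its left, move the smaller into the hole. Take the one
below in case of a tie, and take the only one if there is just one. Repeat until
the hole is an addable node of $\nu$. This is the \emph{backward slide}, and we
write $\jdt_i(T)$ for the result. Rows and columns stay ordered at every step, so
$\jdt_i(T)$ is an SSRT. Backward slides and the usual \emph{forward slides} are
inverse to each other \cite[Section 1.2]{Ful}.

\section{Background on noncommutative symmetric functions}\label{sec:nsym}
\subsection{Compositions and jdt operators}
A \emph{composition} $\alpha\vDash n$ is a list
$(\alpha_1,\ldots,\alpha_\ell)$ of positive integers with sum $n$. We write
$l(\alpha)=\ell$, we let $\widetilde\alpha$ be the partition with the same parts,
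and we put
$\set(\alpha)=\{\alpha_1,\alpha_1+\alpha_2,\ldots,n-\alpha_\ell\}$. The diagram
of $\alpha$ has $\alpha_r$ boxes in row $r$, where rows are now counted from the
\emph{top}.

The operator $\down_k$ lowers the last part equal to $k$ by one, and deletes it
if it becomes zero. If there is no such part, the result is $0$. The \emph{jdt
operator} $u_i$ applies $\down_{i-1},\ldots,\down_1$ in this order and then
appends a part $i$. All these operators send $0$ to $0$. For $k\geq2$, a
successful application of $\down_k$ creates a part $k-1$. Hence
$u_i(\alpha)\neq0$ exactly when $i=1$ or $\alpha$ has a part $i-1$, that is, when
$\widetilde\alpha$ has an addable node in column $i$. In that case $u_i$ adds one
box to column $i$ and preserves the number of boxes in every other column.

\subsection{Semistandard reverse composition tableaux}
The skew shape $\alpha\cskew\beta$ is what remains of $\alpha$ when a copy of
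$\beta$ is taken out of its bottom left corner. In a filling of this shape we
read $\infty$ in the boxes of $\beta$, which are drawn as bullets. In every
filling, including an SSRT, we read $0$ at positions outside the outer shape. The
word \emph{entry} always refers to a positive integer.

\begin{Definition}\label{def:ssrct}
A filling $\tau$ of $\alpha\cskew\beta$ by positive integers is a
\emph{semistandard reverse composition tableau} (SSRCT) if
\begin{enumerate}[(C1)]
\item each row decreases weakly,
\item the entries of the first column increase strictly downwards, and
\item whenever $p<q$ and $z=\tau(q,k+1)$ is an entry with $k\geq1$, we have
\[z\notin[\,\tau(p,k+1),\,\tau(p,k)\,].\]
\end{enumerate}
It is \emph{standard} (an SRCT) if its entries are $1,\ldots,n$, each used once.
\end{Definition}

Condition (C3) is the usual \emph{triple rule}, which asks that
$\tau(p,k)\geq z$ imply $\tau(p,k+1)>z$. The three conditions force the entries
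in each column to be distinct.

Sorting the entries of each column and stacking them on $\widetilde\beta$ is a
bijection $\rho_\beta$ from SSRCTs with inner shape $\beta$ to SSRTs with inner
shape $\widetilde\beta$; see \cite{Mas,HLMvW} and \cite[Section 2.1]{BLvW}. We
abbreviate $\rho_\varnothing$ to $\rho$.

The \emph{descent set} $\des$ of an SRT or SRCT consists of the entries $m$ for
which $m+1$ lies in the same column as $m$ or in a later one. It is preserved by
$\rho$.

\subsection{Noncommutative Schur functions}
The algebra $\NSym=\mathbb{Q}\langle\nch_1,\nch_2,\ldots\rangle$ has a basis of
\emph{ribbon functions}
$\rib_\delta=\sum_\gamma(-1)^{l(\delta)-l(\gamma)}\nch_{\gamma_1}\nch_{\gamma_2}\cdots$,
where $\gamma$ runs over the compositions of $|\delta|$ with
$\set(\gamma)\subseteq\set(\delta)$. We have $\rib_\varnothing=1$. For nonempty
$\gamma$ and $\delta$, \cite[Proposition 3.13]{GKLLRT} gives
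\begin{equation}\label{eq:ribbonproduct}
\rib_\gamma\cdot\rib_\delta=\rib_{\gamma\delta}+\rib_{\gamma\odot\delta}.
\end{equation}
Here $\gamma\delta$ is the concatenation, and $\gamma\odot\delta$ is obtained
from it by merging the last part of $\gamma$ with the first part of $\delta$.

Let $N_{\alpha\delta}$ count the SRCTs of shape $\alpha$ with descent set
$\set(\delta)$. The matrix $(N_{\alpha\delta})_{\alpha,\delta\vDash n}$ is
invertible, and the basis of \emph{noncommutative Schur functions} is defined by
\begin{equation}\label{eq:definition}
\rib_\delta=\sum_{\alpha\vDash|\delta|}N_{\alpha\delta}\,\ncs_\alpha;
\end{equation}
see \cite{HLMvW,BLvW}. We set $\ncs_0=0$.

\section{Statement of main results}\label{sec:results}
\subsection{Backward slides for SSRCTs}
Let $\tau$ be an SSRCT of straight shape $\alpha$. We phrase Tewari's basic step
as a single pass up one column.

\begin{Algorithm}\label{alg:phi}
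Suppose that $\tau$ has a row of length $k$. Start with a \emph{carry} $x=0$ and
visit the rows from bottom to top. At row $r$,
\[
\text{exchange $x$ with $\tau(r,k)$ if}\quad \tau(r,k+1)\leq x<\tau(r,k).
\]
At the end, discard the box that received $0$, and discard its row if that row is
now empty. The result is $\phi_{k+1}(\tau)$. The final carry is the \emph{exiting
entry}.
\end{Algorithm}

The first exchange occurs in the lowest row $r_1$ of length $k$. After an
exchange in row $r_{j-1}$, the next one occurs in the nearest row $r_j$ above it
with $\tau(r_j,k)>\tau(r_{j-1},k)\geq\tau(r_j,k+1)$. So this is the map
$\phi_{k+1}$ of \cite[Algorithms 5.1 and 6.15]{Tew}, and its output has shape
$\down_k(\alpha)$.

\begin{Algorithm}\label{alg:mu}
Suppose that $u_i(\alpha)\neq0$. Apply $\phi_i,\phi_{i-1},\ldots,\phi_2$ to
$\tau$ in this order. Then add a new bottom row, consisting of a bullet followed
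by the $i-1$ exiting entries in weakly decreasing order. The result is
$\mu_i(\tau)$.
\end{Algorithm}

\begin{Theorem}[{\cite[Theorem 5.3]{Tew}}]\label{thm:slide}
Let $\tau$ be an SSRCT of straight shape $\alpha$, and suppose that
$\widetilde\alpha$ has an addable node in column $i$. Then $\mu_i(\tau)$ is an
SSRCT of shape $u_i(\alpha)\cskew(1)$, and
\[\rho_{(1)}(\mu_i(\tau))=\jdt_i(\rho(\tau)).\]
\end{Theorem}

\begin{Example}\label{ex:slide}
\ytableausetup{centertableaux,boxsize=1.2em}
For the tableau $\tau$ below, $\phi_3$ picks up the $1$ in the bottom row and
exchanges it for the $2$ in the top row, which exits. Then $\phi_2$ removes the
$7$. With $T=\rho(\tau)$, we have
\[
\tau=\begin{ytableau}3&2\\5&4&4\\6&6&3\\7&1\end{ytableau}\quad
\mu_3(\tau)=\begin{ytableau}3&1\\5&4&4\\6&6&3\\\bullet&7&2\end{ytableau}\qquad
T=\begin{ytableau}3&1\\5&2\\6&4&3\\7&6&4\end{ytableau}\quad
\jdt_3(T)=\begin{ytableau}3&1\\5&4&2\\6&6&3\\\bullet&7&4\end{ytableau}\,.
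\]
\end{Example}

\subsection{Right Pieri rule}
\begin{Theorem}[{\cite[Theorems 5.5 and 9.3]{Tew}}]\label{thm:pieri}
For every composition $\alpha$ and every $n\geq1$,
\[
\ncs_\alpha\cdot\ncs_{(n)}=\sum_{i_1<\cdots<i_n}\ncs_{u_{i_n}\cdots u_{i_1}(\alpha)},
\qquad
\ncs_\alpha\cdot\ncs_{(1^n)}=\sum_{i_1\geq\cdots\geq i_n}\ncs_{u_{i_n}\cdots u_{i_1}(\alpha)}.
\]
In each sum the nonzero terms are distinct.
\end{Theorem}

\begin{Example}
For $\alpha=(1,2)$, the increasing pairs that contribute are $(1,2)$, $(1,3)$,
$(2,3)$ and $(3,4)$. In this order they give
\[
\ncs_{(1,2)}\cdot\ncs_{(2)}=\ncs_{(1,2,2)}+\ncs_{(1,1,3)}+\ncs_{(2,3)}+\ncs_{(1,4)}.
\]
\end{Example}

\section{Proof of validity of the backward slides}\label{sec:proof}
Let $F$ be an SSRT or SSRCT of straight shape. Define its $k$-th \emph{gap}
$g_k(F)$ to be the least integer $x\geq0$ that lies in none of the half-open
intervals
\[[\,F(r,k+1),\,F(r,k)\,),\qquad r\geq1.\]
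Since rows decrease weakly, the number of these intervals containing $x$ is
\[
\#\{\text{entries $>x$ in column $k$}\}-\#\{\text{entries $>x$ in column $k+1$}\}.
\]
This count ignores the order within each column, so
\begin{equation}\label{eq:gap}
g_k(\tau)=g_k(\rho(\tau)).
\end{equation}
In Example \ref{ex:slide} with $k=2$, the nonempty intervals are $[0,1)$,
$[0,2)$, $[3,6)$ for $\tau$ and $[0,1)$, $[0,2)$, $[3,4)$, $[4,6)$ for $T$. Both
gaps equal $2$.

In the next two lemmas, $\tau$ is an SSRCT of straight shape with a row of length
$k$, and $e>0$ is the exiting entry of $\phi_{k+1}$.

\begin{Lemma}\label{lem:scan}
Let $\tau'=\phi_{k+1}(\tau)$. Then
\begin{enumerate}[\upshape(a)]
\item $e=g_k(\tau)$,
\item $e\notin[\,\tau'(r,k+1),\,\tau'(r,k)\,]$ for every row $r$, and
\item $\tau'$ is an SSRCT.
\end{enumerate}
\end{Lemma}
\begin{proof}
We keep the row numbers $1,\ldots,\ell$ of $\tau$ throughout. Put
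$c_r=\tau(r,k)$ and $d_r=\tau(r,k+1)$. Let $c'_r$ be the value at $(r,k)$, and
$x_r$ the carry, after row $r$ has been visited. Then
\[0=x_{\ell+1}\leq x_\ell\leq\cdots\leq x_1=e,\qquad d_r\leq c'_r\leq c_r,\]
and an exchange in row $r$ raises the carry from $x_{r+1}=c'_r$ to $x_r=c_r$. We
claim that every row $q$ satisfies
\begin{equation}\label{eq:dichotomy}
d_q>e\qquad\text{or}\qquad c_q\leq x_q.
\end{equation}
Indeed, if $d_q\leq x_{q+1}$, then $x_q=\max(x_{q+1},c_q)$. Suppose instead that
$d_q>x_{q+1}$. Then $d_q$ is an entry and there is no exchange in row $q$. Each
later exchange moves the carry within an interval $[d_p,c_p]$ with $p<q$, and by
the triple rule this interval misses $d_q$. So the carry stays below $d_q$ to the
end. This proves \eqref{eq:dichotomy}.

If $x_q>0$, then $x_q\neq c'_q$, because the entries of column $k$ are distinct
and $x_q$ has been taken out of that column. Therefore \eqref{eq:dichotomy} gives
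\begin{equation}\label{eq:trichotomy}
c'_q\geq d_q>e\qquad\text{or}\qquad c'_q<x_q\qquad\text{or}\qquad c'_q=0.
\end{equation}

(a) By \eqref{eq:dichotomy}, no interval $[d_q,c_q)$ contains $e$. On the other
hand, $[0,e)$ is the union of the intervals
$[x_{r+1},x_r)\subseteq[d_r,c_r)$ over the rows $r$ with an exchange.

(b) This follows from \eqref{eq:trichotomy}, since $x_q\leq e$ and $e>0$.

(c) Condition (C1) holds because $d_r\leq c'_r\leq c_r$. If $k>1$, the first
column is unchanged. If $k=1$, then (C2) for $\tau$ rules out a second exchange,
so the first column just loses an entry. Thus (C2) holds. The triple rule for
columns $k$ and $k+1$ holds because $[d_p,c'_p]\subseteq[d_p,c_p]$.

Only columns $k-1$ and $k$ remain, for $k>1$. Let $p<q$ and $z=c'_q>0$. In $\tau$
the entry $z$ stood in row $q$ or lower, so $z\notin[c_p,\tau(p,k-1)]$. The
interval $[c'_p,c_p)$ is either empty or equal to $[x_{p+1},x_p)$. Hence it is
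contained in $[x_q,e)$, which misses $z$ by \eqref{eq:trichotomy}. Thus
$z\notin[c'_p,\tau(p,k-1)]$.
\end{proof}

The second assertion of the next lemma is Tewari's reduction to one column at a
time \cite[Lemma 6.4]{Tew}.

\begin{Lemma}\label{lem:classical}
Let $T=\rho(\tau)$ and $T'=\rho(\phi_{k+1}(\tau))$. The first entry to move right
in the slide $\jdt_{k+1}(T)$ is $e$. The later ones are, in order, the entries
that move right in $\jdt_k(T')$.
\end{Lemma}
\begin{proof}
Put $a_s=T(s,k)$ and $b_s=T(s,k+1)$. Suppose that the hole starts in row $h$ and
leaves column $k+1$ in row $r$, so that $a_r$ is the first entry to move right.
By the sliding rule,
\[
b_h=0,\qquad b_{s-1}\leq a_s\ \text{ for } r<s\leq h,\qquad
b_s>a_r\ \text{ for } s<r.
\]
The first two conditions show that the intervals $[b_h,a_h),\ldots,[b_r,a_r)$
cover $[0,a_r)$. The third, together with $a_s\leq a_r$ for $s\geq r$, shows that
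no interval $[b_s,a_s)$ contains $a_r$. So $a_r=g_k(T)$, which equals $e$ by
\eqref{eq:gap} and Lemma \ref{lem:scan}(a).

It follows that $T'$ is obtained from $T$ by deleting the entry at $(r,k)$ and
lowering the entries above it by one box. The slide $\jdt_k(T')$ starts at the
box vacated at the top of column $k$. While its hole is at $(s,k)$ with $s>r$,
the entry below is $T(s,k)$, and the entry to the left, if there is one, is
$T(s,k-1)\geq T(s,k)$. So the hole descends to $(r,k)$ and restores the lowered
entries. The first $k$ columns are now just as they are in $\jdt_{k+1}(T)$ after
$e$ has moved, and the two slides agree from here on.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slide}]
By Lemma \ref{lem:scan}(c), each of $\phi_i,\ldots,\phi_2$ in turn produces an
SSRCT. Let $e_k$ be the entry that exits from column $k$. By repeated use of
Lemma \ref{lem:classical}, $e_k$ is the entry that moves from column $k$ to
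column $k+1$ in $\jdt_i(\rho(\tau))$. The hole travels left and down, so
$e_1\geq\cdots\geq e_{i-1}$. Algorithm \ref{alg:mu} therefore also puts $e_k$ in
column $k+1$. Thus $\mu_i(\tau)$, whose shape is $u_i(\alpha)\cskew(1)$, has the
same entries in each column as $\jdt_i(\rho(\tau))$.

To see that $\mu_i(\tau)$ is an SSRCT, we need only check the triple rule for
each entry $e_k$ of the new bottom row. This is Lemma \ref{lem:scan}(b), because
the later steps $\phi_k,\ldots,\phi_2$ do not move any entry of columns $k$ and
$k+1$ to a different row.
\end{proof}

\section{Backward slides for SSRCTs of skew shape}\label{sec:skew}
This section is not needed for Theorem \ref{thm:pieri}. Fix $m\geq0$, and call an
entry \emph{large} if it exceeds $m$ and \emph{small} otherwise. We use the
following \emph{splitting property}. An SSRCT of straight shape $\alpha$ is the
same as a pair made up of an SSRCT of some straight shape $\beta$ with large
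entries and an SSRCT of shape $\alpha\cskew\beta$ with small entries. Indeed,
(C1) and (C2) confine the large entries to a diagram $\beta$ in the bottom left
corner. Condition (C3) is then the triple rule for the first member of the pair
when $z$ is large, and for the second member when $z$ is small.

Let $\tau_o$ be an SSRCT of shape $\alpha\cskew\beta$ with small entries, and
suppose that $u_i(\alpha)\neq0$. Following \cite{Tew}, fill $\beta$ with any
SSRCT $\sigma$ with large entries to obtain an SSRCT $\tau$ of shape $\alpha$.
Let $\mu_i(\tau_o)$ consist of the small entries of $\mu_i(\tau)$.

\begin{Corollary}[{\cite[Theorem 7.7]{Tew}}]\label{cor:skew}
Suppose that the hole in the slide $\jdt_i(\rho_\beta(\tau_o))$ stops in column
$j$. Then $\mu_i(\tau_o)$ is an SSRCT of shape $u_i(\alpha)\cskew u_j(\beta)$,
and
\[\rho_{u_j(\beta)}(\mu_i(\tau_o))=\jdt_i(\rho_\beta(\tau_o)).\]
In particular, $\mu_i(\tau_o)$ does not depend on $\sigma$.
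\end{Corollary}
\begin{proof}
A slide always moves the smaller neighbour of the hole. So $\jdt_i(\rho(\tau))$
consists of $\jdt_i(\rho_\beta(\tau_o))$ on the small entries, followed by
$\jdt_j(\rho(\sigma))$ on the large ones. Regard the bullet of $\mu_i(\tau)$ as a
new largest entry and split this tableau. By Theorem \ref{thm:slide} for $\tau$,
the two parts have the same column contents as the results of these two slides.
By Theorem \ref{thm:slide} for $\sigma$, the large part is therefore
$\mu_j(\sigma)$, which occupies the diagram $u_j(\beta)$.
\end{proof}

\section{The right Pieri rule for noncommutative Schur functions}\label{sec:pieri}
\subsection{Words and descents}
Let $T$ be an SRT of straight shape with $m-1$ boxes and an addable node in
column $i$. Let $J_i(T)$ be the SRT obtained from $\jdt_i(T)$ by writing $m$ in
the vacant corner. For a word $w=(i_1,\ldots,i_n)$ of positive integers, put
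\[
J_w=J_{i_n}\cdots J_{i_1},\qquad u_w=u_{i_n}\cdots u_{i_1},\qquad
D(w)=\{m: i_m\geq i_{m+1}\}.
\]
Writing a new largest entry in place of the bullet of $\mu_i(\tau)$ gives an
SSRCT. So Theorem \ref{thm:slide} has the following consequence when
$\rho^{-1}(T)$ has shape $\alpha$.
\begin{equation}\label{eq:shape}
\begin{gathered}
\text{$J_w(T)$ is defined if and only if $u_w(\alpha)\neq0$,}\\
\text{and in that case $\rho^{-1}(J_w(T))$ has shape $u_w(\alpha)$.}
\end{gathered}
\end{equation}

The next lemma involves only ordinary tableaux. It is a form of the classical
fact that Sch\"utzenberger's evacuation reverses descent sets.

\begin{Lemma}\label{lem:descents}
Every SRT of straight shape equals $J_w(\varnothing)$ for a unique word $w$, and
its descent set is $D(w)$.
\end{Lemma}
\begin{proof}
Deleting the largest entry of a nonempty SRT and sliding forward from the corner
expresses it as $J_i(T)$ for a unique pair $(T,i)$. This gives the first
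assertion. For the second, we show that each descent is correct when it is
created and never changes afterwards.

Let $T$ have $m-1$ boxes, and let $T'=J_i(T)$ and $T''=J_{i'}(T')$. We claim that
the entry $m$ of $T''$ is at $(1,2)$ if $i<i'$, and at $(2,1)$ if $i\geq i'$.
Since $m+1$ is at $(1,1)$, this says that $m\in\des(T'')$ exactly when
$i\geq i'$. If $i\geq i'$, the second hole starts in a higher row than the first.
Slides on SRTs commute with transposition, so it suffices to treat $i<i'$.

For $j\leq i$, say that the first hole visits rows $l_j$ to $l_{j+1}$ of column
$j$, where $1=l_1\leq\cdots\leq l_{i+1}$. The second hole starts in a row at most
$l_{i+1}$. We show, for $j=i,\ldots,1$, that it enters column $j$ in a row
$s\leq l_j$. By induction, $s\leq l_{j+1}$. If $s>l_j$, then the first slide
moved an entry from $(s-1,j)$ to $(s,j)$ and did not touch $(s-1,j+1)$. Hence
\[T'(s,j)=T(s-1,j)>T(s-1,j+1)=T'(s-1,j+1),\]
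and the second hole would have gone down from $(s,j+1)$ instead of left. Thus it
enters column $1$ in row $1$, which proves the claim.

Finally, during a slide, whether $m$ is a descent can change only when an entry
moves right, say from $(s,j)$ to $(s,j+1)$, and only in the following two
situations.
\begin{itemize}
\item The entry is $m$, and $m+1$ is in column $j$. Then $m+1$ is at $(s-1,j)$.
The entry at $(s-1,j+1)$ is therefore less than $m$ and would have moved instead.
\item The entry is $m+1$, and $m$ is in column $j+1$. If $m$ is below the hole,
then the entry directly below the hole is at most $m$ and would have moved
instead. If $m$ is above the hole, then its left neighbour lies strictly between
$m$ and $m+1$.
\end{itemize}
So neither situation occurs.
\end{proof}

\subsection{Multiplication by a ribbon}
\begin{Theorem}\label{thm:ribbon}
For every composition $\alpha$ and every $\delta\vDash n$,
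\[\ncs_\alpha\cdot\rib_\delta=\sum_{w}\ncs_{u_w(\alpha)},\]
where $w$ runs over the words of length $n$ with $D(w)=\set(\delta)$.
\end{Theorem}
\begin{proof}
We may assume $n\geq1$. Let $U_\delta$ be the linear operator on $\NSym$ that
sends each $\ncs_\alpha$ to the sum on the right. By \eqref{eq:definition},
\eqref{eq:shape} and Lemma \ref{lem:descents}, we have $U_\delta(1)=\rib_\delta$.

Let $\gamma$ be nonempty. When two words are concatenated, their sets $D$
determine that of the new word at every position except the junction, where both
outcomes are allowed. Hence
$U_\delta U_\gamma=U_{\gamma\delta}+U_{\gamma\odot\delta}$. Applying this to $1$
and using \eqref{eq:ribbonproduct}, we obtain
\[
U_\delta(\rib_\gamma)=\rib_{\gamma\delta}+\rib_{\gamma\odot\delta}
=\rib_\gamma\cdot\rib_\delta.
\]
So $U_\delta$ agrees with right multiplication by $\rib_\delta$ on a basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pieri}]
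An SRT of straight shape with no descents has its entries in distinct columns, so
it is a single row. If instead $1,\ldots,n-1$ are all descents, then every entry
is in the column of $n$. Thus $\rib_{(n)}=\ncs_{(n)}$ and
$\rib_{(1^n)}=\ncs_{(1^n)}$ by \eqref{eq:definition}, and the two formulas are
the cases $\delta=(n)$ and $\delta=(1^n)$ of Theorem \ref{thm:ribbon}. Comparing
the column sizes of $\alpha$ and $u_w(\alpha)$ recovers the multiset of letters
of $w$, so the nonzero terms in each sum are distinct.
\end{proof}

\subsection{The noncommutative Littlewood-Richardson rule}
We close by deriving the rule on which the original proof of Theorem
\ref{thm:pieri} depends. Here we use one more classical fact: all ways of
bringing a skew SRT to straight shape by forward slides give the same tableau,
called its \emph{rectification} \cite[Chapters 1--3]{Ful}. An SRCT $\tau$ of
shape $\gamma\cskew\beta$ \emph{rectifies to} $\tau_0$ if $\rho_\beta(\tau)$ has
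rectification $\rho(\tau_0)$.

\begin{Corollary}[{cf.\ \cite[Theorem 3.5]{BLvW}}]\label{cor:LR}
Fix any SRCT $\tau_0$ of straight shape $\alpha$. The coefficient of
$\ncs_\gamma$ in $\ncs_\alpha\cdot\ncs_\beta$ is the number
$C^\gamma_{\alpha\beta}$ of SRCTs of shape $\gamma\cskew\beta$ that rectify to
$\tau_0$.
\end{Corollary}
\begin{proof}
Let $m=|\alpha|$ and $n=|\beta|$, and call the entries above $m$ large. By Lemma
\ref{lem:descents}, each SRT $T$ of straight shape with $m+n$ boxes is uniquely
of the form $J_w(T_1)$ with $w$ of length $n$. Moreover, $D(w)$ is the descent
set of the large part of $T$, once $m$ is subtracted from its entries. As in the
proof of Corollary \ref{cor:skew}, each factor of $J_w$ acts on the small entries
as a backward slide. So $T_1$ is the rectification of the small part of $T$.

Take $T_1=\rho(\tau_0)$ and $\delta\vDash n$. By \eqref{eq:shape} and Theorem
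\ref{thm:ribbon}, the coefficient of $\ncs_\gamma$ in
$\ncs_\alpha\cdot\rib_\delta$ counts the SRCTs of shape $\gamma$ whose small part
rectifies to $\tau_0$ and whose large part has descent set $\set(\delta)$. By the
splitting property, there are
$\sum_{\eta\vDash n}N_{\eta\delta}\,C^\gamma_{\alpha\eta}$ of these. Now compare
with $\ncs_\alpha\cdot\rib_\delta=\sum_\eta N_{\eta\delta}\,\ncs_\alpha\cdot\ncs_\eta$
and invert the matrix $(N_{\eta\delta})$.
\end{proof}

\begin{Remark}
The chain counts of \cite[Theorems 8.5 and 9.4]{Tew} follow as well. Let
$f_{\alpha,\beta}$ be the number of words $w$ with $u_w(\alpha)=\beta$, that is,
the number of saturated chains from $\alpha$ to $\beta$ in Tewari's poset
$\mathcal{R}_c$. By Theorem \ref{thm:pieri}, it is the coefficient of
$\ncs_\beta$ in $\ncs_\alpha\cdot\nch_1^n$, where $n=|\beta|-|\alpha|$. Since
$\nch_1^n=\sum_{\delta\vDash n}\rib_\delta$, equation \eqref{eq:definition} shows
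that $f_{\varnothing,\gamma}$ is the number of SRCTs of shape $\gamma$. Corollary
\ref{cor:LR} then gives
$f_{\alpha,\beta}=\sum_{\gamma\vDash n}C^\beta_{\alpha\gamma}f_{\varnothing,\gamma}$.
\end{Remark}

\end{document}
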